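# A one-page proof that adaptive covering codes have bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Ellis proved that Paul wins the $n$-round pathological liar game with $\lfloor fn\rfloor$ lies, $f<1/2$, when the search space has size $O(\sqrt{\log\log n}/(1-2f))$ times the sphere bound. We give a one-page proof that the factor $8/(1-2f)$ suffices for every $n$. The proof uses one weight function, elementary binomial identities and the Chernoff bound. We also give a short proof of their two discrepancy theorems for the liar machine, although the game no longer needs them.

## 1. Introduction

The *pathological liar game* of Ellis and Yan [7] is played for $n$ rounds with $M$ chips. In each round Paul splits the chips into two piles, either of which may be empty. Carole picks a pile, and each chip in it receives one *lie*. Paul wins if at the end some chip has at most $e$ lies. In [2] this is called the $((M,0,\dots,0),n,e)^*_2$-game. Keeping chips with more than $e$ lies on the table, as we do, does not change the game.

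A winning strategy for Paul is equivalent to an adaptive binary covering code of length $n$, radius $e$ and size $M$ (see [2, 6]).

### Previous results

Write $\binom n{\le e}=\sum_{i\le e}\binom ni$. Logarithms are natural. Paul can win only if $M$ is at least the *sphere bound* $2^n/\binom n{\le e}$. The ratio of $M$ to the sphere bound is called the *density*.

For fixed $e$, Ellis, Ponomarenko and Yan [6] showed that the sphere bound is correct up to an additive constant. For $e=\lfloor fn\rfloor$ with $f\in(0,1/2)$ fixed, Delsarte and Piret [4] obtained density $O(n)$, even non-adaptively. The best bound I know of is the main theorem of Cooper and Ellis.

> **Theorem** (Cooper–Ellis [2, Theorem 4]). Fix $f\in(0,1/2)$. For $n$ sufficiently large, Paul wins with $e=\lfloor fn\rfloor$ and
> $$M=(1+o(1))\,\frac{4c'\sqrt{\log\log n}}{1-2f}\cdot\frac{2^n}{\binom n{\le e}},$$
> where $c'>0$ is an absolute constant.

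Theirs is the only proof I know of. It has three parts:

1. A majorization argument identifies Carole's best reply to a particular strategy. This reduces the game to a deterministic walk, the *liar machine*.
2. Pointwise and interval discrepancy theorems compare the machine with random walk.
3. The machine is run in two stages, which are joined using entropy estimates and a theorem on medians of hypergeometric distributions.

In their concluding remarks, Cooper and Ellis name a constant multiple of the sphere bound as the best that can be hoped for.

### What is new

**Theorem 1.** *Let $n\ge1$, $0\le f<1/2$ and $e=\lfloor fn\rfloor$. Paul wins whenever*
$$M\ \ge\ \frac{8}{1-2f}\cdot\frac{2^n}{\binom n{\le e}}.$$

This implies the Cooper–Ellis theorem, because $(1+o(1))\,4c'\sqrt{\log\log n}\ge 8$ for large $n$. It keeps their dependence on $f$, removes the factor $\sqrt{\log\log n}$, and holds for all $n$. For fixed $f$ it determines the least winning $M$ up to a constant factor.

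Section 2 is the entire proof, and it uses none of the three parts above. The only outside fact is the Chernoff bound [8]: if $Y_m$ is the average of $m$ independent uniform $\pm1$ signs, then
$$\Pr(Y_m>x)\le \exp(-mx^2/2)\qquad(x>0).$$

Section 3 is a supplement. It shows that the strategy used in [2] also achieves Theorem 1, and it reproves the two discrepancy theorems of [2] with explicit constants.

### The idea

Berlekamp [1] weighs a chip by its probability of surviving random answers. Paul then tries to make the total weight nearly the same after either answer, as in Spencer [9] and in [6]. With $s$ rounds left, the indivisibility of chips can cost him weight of order $1/\sqrt s$, and these costs are not summable.

The large costs come from chips that can afford about $s/2$ more lies. But a chip that survives random answers typically receives only about $fs$ lies in the last $s$ rounds. We therefore flatten Berlekamp's weight so that it gives no extra credit for a large surplus. This keeps at least half of the initial weight and makes the costs summable. The flattened weight is the new ingredient.

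## 2. Proof of Theorem 1

Put $\delta=1-2f$ and $x^+=\max(x,0)$. For integers $s\ge0$ and $j$, let
$$b_s(j)=2^{-s}\binom sj,\qquad p_s(j)=\sum_{i\le j}b_s(i),$$
where $b_s(j)=0$ unless $0\le j\le s$. Define
$$d_s(j)=\bigl(b_s(j)-\delta\,p_{s+1}(j)\bigr)^+,\qquad W_s(j)=\sum_{i\le j}d_s(i),\qquad D_s=\max_j d_s(j).$$

The *slack* of a chip is $e$ minus its current number of lies. When $s$ rounds remain, give a chip of slack $j$ the weight $W_s(j)$, and let $\Phi_s$ be the total weight of the chips. Chips of negative slack have weight zero, so **Paul wins if $\Phi_0>0$.**

**Step 1: Paul can ensure that $\Phi_s\ge\Phi_{s+1}-D_s/2$.**

Both $b$ and $p$ satisfy Pascal's rule $u_{s+1}(j)=\frac12\bigl(u_s(j)+u_s(j-1)\bigr)$. Since $(x+y)^+\le x^++y^+$, it follows that $d_{s+1}(i)\le\frac12\bigl(d_s(i)+d_s(i-1)\bigr)$. Summing over $i\le j$ gives
$$W_{s+1}(j)\ \le\ W_s(j)-\tfrac12d_s(j).\tag{1}$$

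Suppose that $s+1$ rounds remain and the slacks are $j_1,\dots,j_M$. Call $d_s(j_k)\in[0,D_s]$ the *cost* of chip $k$. Paul deals the chips one at a time, always onto a pile of least total cost. The costs of the two piles then never differ by more than $D_s$. So whichever pile $A$ Carole picks, its cost is at most $\frac12\sum_kd_s(j_k)+\frac12D_s$. Using $W_s(j-1)=W_s(j)-d_s(j)$ and then (1),
$$\Phi_s=\sum_kW_s(j_k)-\sum_{k\in A}d_s(j_k)\ \ge\ \sum_k\Bigl(W_s(j_k)-\tfrac12d_s(j_k)\Bigr)-\tfrac12D_s\ \ge\ \Phi_{s+1}-\tfrac12D_s .$$

**Step 2: The initial weight is at least $4/\delta$.**

Summing the identity $\binom si-\binom s{i-1}=\bigl(1-\frac{2i}{s+1}\bigr)\binom{s+1}i$ over $i\le j$ gives de Moivre's formula (see [5]):
$$b_s(j)=2\sum_{i\le j}\Bigl(1-\frac{2i}{s+1}\Bigr)b_{s+1}(i).\tag{2}$$
For $s=n$ and $j\le e$, every bracket in (2) is at least $\delta$. Hence $b_n(j)\ge2\delta\,p_{n+1}(j)$, and so $d_n(j)\ge\frac12b_n(j)$. By the hypothesis on $M$,
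$$\Phi_n=M\,W_n(e)\ \ge\ \tfrac12M\,p_n(e)\ \ge\ 4/\delta .$$

**Step 3: The total loss is less than $4/\delta$.**

Subtracting $\delta\,p_{s+1}(j)$ from (2) gives
$$b_s(j)-\delta\,p_{s+1}(j)=2\sum_{i\le j}\Bigl(1-\frac{2i}{s+1}-\frac\delta2\Bigr)b_{s+1}(i).\tag{3}$$
The average $Y_{s+1}$ equals $1-\frac{2i}{s+1}$ with probability $b_{s+1}(i)$. So the right side of (3) is at most $2\,\mathbb E(Y_{s+1}-\delta/2)^+$ for every $j$. By the Chernoff bound,
$$\tfrac12D_s\ \le\ \mathbb E(Y_{s+1}-\delta/2)^+=\int_{\delta/2}^\infty\Pr(Y_{s+1}>x)\,dx\ \le\ \int_{\delta/2}^\infty\exp\bigl(-(s+1)x^2/2\bigr)\,dx .$$
Summing the geometric series,
$$\sum_{s=0}^{n-1}\tfrac12D_s\ \le\ \int_{\delta/2}^\infty\frac{dx}{\exp(x^2/2)-1}\ <\ \int_{\delta/2}^\infty\frac{2\,dx}{x^2}=\frac4\delta .$$

The three steps give $\Phi_0\ge\Phi_n-\sum_{s<n}\frac12D_s>0$, so Paul wins. ∎

## 3. Supplement: the alternating strategy and the liar machine

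For $u:\mathbb Z\to\mathbb R$, write $\nabla u(j)=u(j)-u(j-1)$ and $\|u\|=\sum_j|u(j)|$. If $u$ is nonnegative, unimodal and finitely supported, then $\|\nabla u\|=2\max u$. Both results of this section rest on the following summation by parts.

**Lemma 2.** *If $u$ is finitely supported and $j_1\ge\dots\ge j_M$ are integers, then*
$$\Bigl|\sum_{k=1}^M(-1)^{k+1}u(j_k)\Bigr|\le\tfrac12\|\nabla u\|.$$

*Proof.* Substitute $u(j_k)=\sum_{i\le j_k}\nabla u(i)$. The sum becomes $\sum_i\pi(i)\nabla u(i)$, where $\pi(i)=\sum_{k:\,j_k\ge i}(-1)^{k+1}$. The indices $k$ with $j_k\ge i$ form an initial segment, so $\pi(i)\in\{0,1\}$. Since $\sum_i\nabla u(i)=0$, we may replace $\pi(i)$ by $\pi(i)-\frac12=\pm\frac12$. ∎

### The alternating strategy

The *alternating strategy* of Spencer and Winkler [10] is the one analysed in [2]. In each round Paul numbers the chips in nondecreasing order of lies and separates the odd-numbered chips from the even-numbered ones. The strategy does not depend on $n$ or $f$.

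**Corollary 3.** *Under the hypotheses of Theorem 1, the alternating strategy wins.*

*Proof.* As $i$ increases, the summands in (3) are first nonnegative and then nonpositive. So (3) is unimodal in $j$, and so is its positive part $d_s$. Also $d_s$ vanishes outside $[0,s]$. Thus $\|\nabla d_s\|=2D_s$, and by Lemma 2 the costs of the two piles differ by at most $D_s$. This is the only property of the piles used in Section 2. ∎

### The discrepancy theorems

The *liar machine* starts with finitely many chips on integers of the same parity. At each step the chips are numbered $1,2,\dots$ from left to right. Odd-numbered chips move one unit right and even-numbered chips move one unit left.

Let $N_t(I)$ be the number of chips in $I$ after $t$ steps. Let $E_t(I)$ be the expected number if the chips perform simple random walks instead. These are $f_t(I)$ and $g_t(I)$ in [2].

**Theorem 4.** *If the interval $I$ contains exactly $L$ integers of the parity occupied at time $t$, then*
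$$|N_t(I)-E_t(I)|\ \le\ \sum_{m=1}^t\min\Bigl(\frac1{\sqrt m},\frac{2L}m\Bigr).$$

We telescope over time, as in [2, 3]. Lemma 2 and a convolution replace the bimodality analysis of [2].

*Proof.* We may assume $L\ge1$. Let $z$ be the largest of the $L$ integers. When $s$ steps remain, assign to a chip at $x$ the integer slack $j=(z-x+s)/2$. A move right lowers the slack by one, and a move left preserves it. A chip ends in $I$ exactly when its final slack lies in $[0,L-1]$. For a random walk this event has probability
$$U_s(j)=p_s(j)-p_s(j-L).$$

Let $\Psi_s$ be the sum of $U_s$ over the slacks of the machine's chips when $s$ steps remain. Then $\Psi_t=E_t(I)$ and $\Psi_0=N_t(I)$.

Put $u_s(j)=\nabla U_s(j)=b_s(j)-b_s(j-L)$. Pascal's rule gives $U_{s+1}=U_s-\frac12u_s$. If the slacks are $j_1\ge j_2\ge\cdots$ when $s+1$ steps remain, then Lemma 2 gives
$$|\Psi_{s+1}-\Psi_s|=\tfrac12\Bigl|\sum_k(-1)^{k+1}u_s(j_k)\Bigr|\le\tfrac14\|\nabla u_s\|.\tag{4}$$

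It remains to bound $\|\nabla u_s\|$. With $q=\lceil s/2\rceil$,
$$(\max b_s)^2=\prod_{i=1}^q\Bigl(\frac{2i-1}{2i}\Bigr)^2\le\prod_{i=1}^q\frac{2i-1}{2i+1}\le\frac1{s+1}.$$
Since $b_s$ is unimodal, $\|\nabla b_s\|\le2/\sqrt{s+1}$. Next, $b_s$ is the convolution $b_q*b_{s-q}$, and both $q+1$ and $s-q+1$ are at least $(s+1)/2$. Hence
$$\|\nabla^2b_s\|=\|\nabla b_q*\nabla b_{s-q}\|\le\|\nabla b_q\|\,\|\nabla b_{s-q}\|\le\frac8{s+1}.$$
The function $u_s$ is a difference of two translates of $b_s$. It is also a sum of $L$ translates of $\nabla b_s$. Therefore
$$\|\nabla u_s\|\le\min\Bigl(\frac4{\sqrt{s+1}},\frac{8L}{s+1}\Bigr).$$
Summing (4) over $0\le s<t$ completes the proof. ∎

Theorem 4 gives both discrepancy bounds of [2].

- **Points** [2, Theorem 2]. Here $L\le1$, so for $t\ge2$ the discrepancy is at most $2(1+\log t)<5\log t$. The bound in [2] is $12\log t$.
- **Intervals** [2, Theorem 3]. Let $I=[a,a+B]$ with $B\ge1$. The discrepancy is always at most $\sum_{m\le t}m^{-1/2}\le2\sqrt t$. If $B\le\sqrt t/2$, use $L\le B$ and split the sum at $m=B^2$. This gives
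$$|N_t(I)-E_t(I)|\le 2B+2B\log(t/B^2)\le4B\log(t/B^2).$$
So the interval theorem holds with $c'=4$.

Cooper and Ellis also construct initial configurations showing that these two bounds have the right order. We neither use nor reprove those examples.

## References

1. E. R. Berlekamp, *Block coding with noiseless feedback*, Ph.D. thesis, MIT, 1964.
2. J. N. Cooper and R. B. Ellis, *Linearly bounded liars, adaptive covering codes, and deterministic random walks*, arXiv:0909.0029 (2009).
3. J. Cooper, B. Doerr, J. Spencer and G. Tardos, *Deterministic random walks on the integers*, European J. Combin. 28 (2007); arXiv:math/0602300.
4. P. Delsarte and P. Piret, *Do most binary linear codes achieve the Goblick bound on the covering radius?*, IEEE Trans. Inform. Theory 32 (1986). Quoted here from [2, Theorem 5].
5. P. Diaconis and S. Zabell, *Closed form summation for classical distributions: variations on a theme of de Moivre*, Statist. Sci. 6 (1991).
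6. R. B. Ellis, V. Ponomarenko and C. H. Yan, *The Rényi–Ulam pathological liar game with a fixed number of lies*, J. Combin. Theory Ser. A 112 (2005); arXiv:math/0407504.
7. R. B. Ellis and C. H. Yan, *Ulam's pathological liar game with one half-lie*, Int. J. Math. Math. Sci. 2004:29, 1523–1532.
8. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
9. J. Spencer, *Ulam's searching game with a fixed number of lies*, Theoret. Comput. Sci. 95 (1992).
10. J. Spencer and P. Winkler, *Three thresholds for a liar*, Combin. Probab. Comput. 1 (1992).
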